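# Universality and Critical Exponents of the Untruncated Finite Temperature Renormalization Group Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite temperature renormalization group equation for the blocked potential of a scalar field is analyzed rigorously in $2<d<4$ spatial dimensions, without polynomial expansion or any assumption of weak coupling. The Wilson-Fisher fixed point is shown to be unique. Whenever the symmetry is broken at some temperature, there is exactly one critical temperature, and the critical flow converges to this $d$-dimensional fixed point. The exponents $\gamma$, $\beta$ and $\delta$ and the shift exponent are proved to exist and to be independent of the bare potential. The polynomial expansion of the fixed point is proved to have a finite radius of convergence. The results cover both the sharp and the optimized cutoff.

---

Renormalization group (RG) equations for a local potential [1] have been used to study phase transitions for half a century. Their Wilson-Fisher fixed point has been located numerically [2,3], its eigenvalues have been computed to fourteen digits [4], and its domain of attraction has been explored by numerical integration [5]. Strickland and Liao [6] integrated the finite temperature equation without expanding the potential. They concluded that a transition at $T_c>0$ becomes $d$-dimensional once the blocking scale falls below $T_c$, and that polynomial expansions fail there. Related studies of the crossover are found in [7].

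Much less has been proved. Felder [8] constructed fixed points and bounded their exponents for the local Polchinski equation, which is equivalent to the optimized classical flow [9]. For hierarchical models, critical behavior has been controlled near the upper critical dimension [10], and a three-dimensional fixed point has been constructed with computer assistance [11]. Global convergence is known for the periodic potentials of the hierarchical Coulomb gas [12]. To our knowledge, it has not been proved for any of these scalar flows that the Wilson-Fisher fixed point is unique, or that it attracts every critical $\lambda\phi^4$ trajectory in $d=3$.

In this Letter we prove both statements for the finite temperature flow and derive the critical exponents from them. The uniqueness proof adapts Kwong's Wronskian method for elliptic ground states [13]. The convergence proof adapts Matano's method of counting intersections [14].

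We work on $S^1\times R^d$ at temperature $T$ and neglect wavefunction renormalization. For $0<k\le\Lambda$ the blocked potential obeys

$$
-\partial_kU_k'=\mathcal N k^{d+2n-3}\,T\sum_{j\in\mathbb Z}\frac{U_k'''}{[(2\pi jT)^2+k^2+U_k'']^{n}},\qquad U_\Lambda=V. \tag{1}
$$

Let $S_d=2/[(4\pi)^{d/2}\Gamma(d/2)]$. For $n=1$ and $\mathcal N=S_d/2$, Eq. (1) is the field derivative of the sharp cutoff equation of [6],

$$
k\partial_kU_k=-S_dk^dT\ln\sinh\Big(\sqrt{k^2+U_k''}\,/\,2T\Big).
$$

For $n=2$ and $\mathcal N=S_d/d$ it is the optimized thermal flow [15]. We allow any real $n\ge1$.

The bare potential $V$ is an even polynomial of degree at least four, with $-\Lambda^2<V''(0)<0$ and $V'''\ge0$ for $\Phi\ge0$. The last condition is familiar from the GHS inequality [16], and it includes the $\lambda\phi^4$ theory for every $\lambda>0$. A solution is *admissible* if it is smooth and even, has $k^2+U_k''>0$ and $U_k'''\ge0$ for $\Phi\ge0$, and $U_k''$ is polynomially bounded in $\Phi$, locally uniformly in $k$.

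Set $a=(d-2)/2\in(0,1)$, $t=\ln(\Lambda/k)$ and $b=k/T$, which is the crossover variable $\bar\beta$ of [6]. Define

$$
\Phi=(\mathcal NT)^{1/2}k^ax,\qquad U_k'=(\mathcal NT)^{1/2}k^{2+a}f(x,t),\qquad m=f_x,\qquad w=1+m .
$$

Then Eq. (1) becomes

$$
f_t=K_b(w)f_{xx}-axf_x+(2+a)f,\qquad K_b(w)=\sum_j\big[w+(2\pi j/b)^2\big]^{-n}, \tag{2}
$$

$$
m_t=\big(F_b(w)\big)_{xx}-axm_x+2m,\qquad F_b(w)=\int_1^wK_b(u)\,du. \tag{3}
$$

The kernel $K_b$ is positive and decreases to zero as $w\to\infty$. It increases with $b$, and tends smoothly to $K_0=w^{-n}$ as $b\to0$. The ratio $K_b/K_0\ge1$ increases with $w$. Poisson summation gives

$$
\frac{K_b(w)}b=\frac1{\Gamma(n)}\int_0^\infty\frac{u^{n-1}e^{-uw}}{\sqrt{4\pi u}}\sum_{l\in\mathbb Z}e^{-l^2b^2/4u}\,du,
$$

so $K_b/b$ has a strictly negative $b$ derivative.

Let $\hat\Phi_k$ be the largest zero of $U_k'$. We write $\chi^{-1}$, $\hat\Phi$ and $U_0'$ for the limits of $U_k''(0)$, $\hat\Phi_k$ and $U_k'$ as $k\to0$. The scale-dependent critical temperature is $T_c(k)=\inf\{T:U_k''(0)>0\}$.

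**Theorem.** *Let $2<d<4$ and $n\ge1$.*

*(A) For $b=0$, Eq. (3) has exactly one stationary solution $m_*>-1$ on the real line that is even, non-constant, and non-decreasing for $x\ge0$. At large $x$, $m_*\sim Ax^{2/a}$ with $A>0$. Its leading even eigenvalue $1/\nu$, defined by Eq. (11), satisfies $1/2<\nu<2/(d-2)$.*

*(B) For every $T>0$, Eq. (1) has a unique admissible solution on $0<k\le\Lambda$. Either $\chi^{-1}>0$ at all temperatures, or there is a unique $T_c>0$ with $\chi^{-1}>0$ above it and $\hat\Phi>0$ below it. At $T_c$, $m(\cdot,t)\to m_*$ as $t\to\infty$, locally uniformly with all derivatives.*

*(C) In the second case, as $T\downarrow T_c$, $T\uparrow T_c$ and $k\to0$ respectively,*

$$
\chi^{-1}=(T-T_c)^{2\nu+o(1)},\qquad\hat\Phi=(T_c-T)^{a\nu+o(1)},\qquad T_c(k)-T_c=k^{1/\nu+o(1)}.
$$

*At $T_c$, as $\Phi\downarrow0$,*

$$
U_0'(\Phi)\sim\frac A\delta\,(\mathcal NT_c)^{-1/a}\,\Phi^\delta,\qquad\delta=\frac{d+2}{d-2}.
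$$

*(D) The Taylor series of $m_*$ about any real point has a finite, nonzero radius of convergence.*

The quantities $m_*$, $A$ and $\nu$ depend only on $d$ and $n$. Throughout the proof, $c$ and $C$ denote positive constants that may change from line to line.

We begin with part (A). In terms of $v=F_0(w)$ and $y=xw'/w$, the stationary equation and its first consequence are

$$
p\equiv v''=axw'-2(w-1)=2-w(2-ay), \tag{4}
$$

$$
xy'=y+(n-1)y^2+x^2w^{n-1}p. \tag{5}
$$

Let $m_\sigma$ be the solution with $m(0)=\sigma$ and $m'(0)=0$. It is analytic. Since (4) is linear in $v'$, it continues as long as $w$ stays in a compact subset of $(0,\infty)$. Because $p(0)=-2\sigma$, only $-1<\sigma<0$ needs to be considered. We split this interval into three sets:

- $S_-$, where $y$ exceeds $2/a$ before $w'$ vanishes;
- $S_+$, where $w'$ vanishes at some $x>0$;
- $S_0$, the remainder.

Once $y\ge2/a$ we have $p\ge2$ and $y'>0$. For $\sigma\in S_-$, Eq. (5) then gives $dy/dw\ge x^2w^{n-1}(a-2/y)\ge c$. A global solution would therefore eventually obey $xw'\ge cw^2$, which is impossible, so $w$ diverges at finite $x$. For $\sigma\in S_+$, $w'$ changes sign at its first zero, since $p=w'=0$ would force $w\equiv1$. Thus $S_\pm$ are disjoint and open. The solutions sought in (A) are exactly those of $S_0$, and they have $0<y<2/a$ for all $x>0$.

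The set $S_-$ contains all $\sigma$ near $-1$. Otherwise $1\le p\le2$, and so $x\le v'\le2x$, until $w$ reaches $1/2$. At that point $x^2\ge F_0(1/2)-F_0(1+\sigma)$, which is arbitrarily large. Hence $y=xv'w^{n-1}\ge2^{1-n}x^2>2/a$, a contradiction.

For $S_+$ we use $\psi_0=xq^2$ with $q=1-x^2/R_0^2$. If $R_0$ is large, then on $[0,R_0]$

$$
\psi_0''-ax\psi_0'+(2-a)\psi_0=x\Big[2(1-a)q^2+\frac{(4ax^2-12)q}{R_0^2}+\frac{8x^2}{R_0^4}\Big]\ge cx. \tag{6}
$$

Indeed, the bracket is positive for $x^2\ge3/a$, and its first term dominates elsewhere. As $\sigma\uparrow0$, $m_\sigma'/|\sigma|$ tends to the solution of $g''-axg'+(2-a)g=0$ with $g(0)=0$ and $g'(0)=2$. Integrating (6) against $ge^{-ax^2/2}$ gives zero, so $g$ takes negative values. Hence $S_+$ contains all $\sigma$ near $0$, and by connectedness $S_0$ is not empty.

Fix $\sigma\in S_0$. We need two facts about the shape of the solution. The first is that $y'>0$ for $x>0$. At a zero of $y'$, Eq. (5) gives $p<0$ and

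$$
y''=w^{n-1}\big[(2+(n-1)y)p-wy(2-ay)\big]<0 .
$$

After such a point $y$ would decrease forever. By (4), $p$ would then stay below a negative constant and $v'$ would vanish, which is excluded.

It follows from (5) that $w(2-ay)=2-p$ is bounded for $x\ge1$. Since $w\ge cx^{y(1)}$ there, $(2/a-y)/x$ is integrable at infinity. This proves $w\sim Ax^{2/a}$.

The second fact is that

$$
p'\le0\quad\text{wherever }p>0. \tag{7}
$$

From (4), $p'=axw''-(2-a)w'$ and $p''=axw'''-2(1-a)w''$, so $p''(0)<0$. At a positive zero of $p'$ we have $xw''/w'=\zeta\equiv(2-a)/a$. There $p=w^{-n}w'(\zeta-ny)/x$. The identity $p'=(w^{-n}w')''=0$ determines $w'''$ and gives

$$
\frac{xp''}{w'}=Q(y)\equiv a\big[3n\zeta y-n(n+1)y^2\big]-2(1-a)\zeta .
$$

The function $Q$ is concave, and $Q(\zeta/n)=\zeta[(2-a)(2-1/n)-2(1-a)]\ge a\zeta>0$.

Suppose $p>0$ and $p'>0$ at some point. Then $p$ has an earlier local minimum at some $x>0$, where $Q(y)\ge0$. Also $p'$ must vanish later, because otherwise (5) makes $y$ unbounded. At the first such zero $p>0$ and $p''\le0$, so $y<\zeta/n$ and $Q(y)\le0$. Since $y$ is increasing, this contradicts the concavity of $Q$, and (7) follows.

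Now linearize (2) at $b=0$ about this solution. Let $h_\mu$ solve

$$
\mathcal L_*h\equiv(w^{-n}h')'-axh'+(2+a)h=\mu h,\qquad h(0)=0,\quad h'(0)=w(0)^n. \tag{8}
$$

Then $\varphi_\mu=w^{-n}h_\mu'$ has $\varphi_\mu(0)=1$ and $\varphi_\mu'(0)=0$, and solves $L\varphi=\mu w^n\varphi$. Here

$$
L\varphi=\varphi''-ax(w^n\varphi)'+2w^n\varphi=\rho^{-1}(\rho\varphi')'+w^n(2-nay)\varphi,
$$

with $\rho=\exp(-a\int_0^xxw^n\,dx)\le e^{-cx^2}$. Direct substitution using (4) gives three identities:

$$
Lv'=aw^nv',\qquad L(xv')=2p,\qquad L(w^{1-n})=2-np. \tag{9}
$$

For any function $z$, the Wronskian $W=\rho(\varphi z'-z\varphi')$ satisfies $W'=\rho(\varphi Lz-zL\varphi)$.

First take $z=v'$ and $\mu\le a$. While $\varphi_\mu>0$ we have $W\ge p(0)>0$, so $(\varphi_\mu/v')'\le-p(0)/(\rho v'^2)$. As $v'$ is bounded, $\varphi_\mu$ must change sign.

Next let $x_1$ be the first zero of $\varphi_0$, and put $p_1=p(x_1)$. There are two cases.

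- If $p_1\le0$, take $z=xv'$. Then $W(x_1)>0$, and by (7) $Lz\le0$ beyond $x_1$.
- If $p_1>0$, take $z=w^{1-n}[(2-np_1)y-2p_1]$, for which (9) gives $Lz=4(p-p_1)$. By (7) and analyticity, this is positive before $x_1$ and non-positive afterwards. Since $W(0)=0$, we get $W(x_1)>0$ and hence $z(x_1)>0$. Then $2-np_1>0$, and $z$ stays positive because $y$ increases.

In both cases $cx^{-C}\le z\le C$ beyond $x_1$, and $W\ge W(x_1)$ as long as $\varphi_0<0$. Therefore $(-\varphi_0/z)'=W/(\rho z^2)\ge c/\rho$. So $\varphi_0$ has exactly one positive zero, and it tends to $-\infty$ faster than any exponential. By Gronwall's inequality there are arbitrarily large points $x_2$ with $h_0'(x_2)<-|h_0(x_2)|$. Choose one with $ax_2\ge5$ and $w(x_2)>1$.

Compare $m_\sigma$ with the solution for a nearby $\tilde\sigma$, and put $h=\tilde f-f$. Integrating (4) gives $v'=axm-(2+a)f$, and hence

$$
h''=\tilde w^n\big[axh'-(2+a)h\big]+(\tilde w^n-w^n)v'. \tag{10}
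$$

For $\tilde\sigma$ close to $\sigma$, $\tilde w'>0$ on $(0,x_2]$. At $x_2$ we have $\tilde w>1$ and $|h'|>|h|$, and $h'=\tilde w-w$ has the sign of $\sigma-\tilde\sigma$. The last term of (10) has the sign of $h'$. Thus $|h'|'\ge2|h'|$ as long as $\tilde w\ge1$ and $|h'|>|h|$, and this in turn preserves $|h'|>|h|$.

So $|\tilde w-w|$ grows exponentially. If $\tilde\sigma>\sigma$, then $\tilde w$ must fall to $1$, and $\tilde\sigma\in S_+$. If $\tilde\sigma<\sigma$, then $\tilde w$ increases and outgrows $x^{2/a}$, and $\tilde\sigma\in S_-$.

Every point of the closed set $S_0$ thus has $S_-$ immediately to its left and $S_+$ immediately to its right. The interval between two consecutive points would be split into two nonempty open sets, which is impossible. Therefore $S_0=\{\sigma_*\}$, $S_-=(-1,\sigma_*)$ and $S_+=(\sigma_*,0)$.

The leading eigenvalue is defined in the usual Sturm-Liouville way,

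$$
1/\nu=\sup\{\mu:\varphi_\mu\text{ has a zero}\}. \tag{11}
$$

Changing sign is an open condition in $\mu$, so $1/\nu>a$. For the other bound we use $(\rho\varphi')'=\rho w^n(\mu-2+nay)\varphi$. This shows that $\varphi_\mu$ is positive and increasing for $\mu\ge2$. For $\mu$ slightly below $2$, $\varphi_\mu>0$ on $[0,1]$ and $\varphi_\mu'(1)>0$ by continuity, while $\mu-2+nay>0$ for $x\ge1$. So $\varphi_\mu$ stays positive, $1/\nu<2$, and (A) is proved.

We turn to the flow itself. Let $f_1,f_2$ be odd functions, convex for $x\ge0$, with $w_1,w_2>0$. The difference of the right sides of (2) is $\mathcal Lh$, where $h=f_1-f_2$ and

$$
\mathcal Lh=(Dh_x)_x-axh_x+(2+a)h,\qquad D=\int_0^1K_b\big(w_2+u(w_1-w_2)\big)\,du. \tag{12}
$$

The coefficient $D$ is positive, even, and non-increasing for $x\ge0$. On bounded time intervals, $e^{Ct}\cosh x$ and $e^{Ct}\sinh x$ are therefore supersolutions of $h_t=\mathcal Lh$ on $x\ge0$. This gives the maximum principle for polynomially bounded $h$, and with it uniqueness.

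Since $f_{xx}\ge0$ for $x\ge0$, we also have, for $x>0$ and $s\ge0$,

$$
m\ge f/x,\qquad f(xe^{as},t+s)\ge e^{(2+a)s}f(x,t),\qquad m(0,t+s)\ge e^{2s}m(0,t). \tag{13}
$$

Existence rests on two barriers. Fix a compact interval $I$ of temperatures, and an even $N\ge\deg V$ with $aN>2$.

For the lower barrier, let $F_0(\underline w)=2x^2+\text{const}$. Then $\underline w_x=4x\underline w^n$, and $(F_b(\underline w))_{xx}\ge4$ because $K_b/K_0\ge1$ is increasing. On $|x|\le x_+$, a sufficiently negative constant makes $\underline w\le\min(1/2,w(0,0))$ and $4ax^2\underline w^n\le1$. So $\underline w-1$ is a subsolution of (3), and

$$
m(x_+,t)\ge-\tfrac12\text{ on }[0,\tau]\quad\Longrightarrow\quad w\ge w_{\min}>0\text{ on }\mathbb R\times[0,\tau], \tag{14}
$$

with $w_{\min}$ independent of $\tau$.

For the upper barrier, let $D_1$ bound $K_b(w)$ for $w\ge1/2$, $t\ge0$ and $T\in I$. Since $K_b$ is decreasing, any $\bar m\ge-1/2$ that is convex in $x$ and obeys

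$$
\bar m_t\ge D_1\bar m_{xx}-ax\bar m_x+2\bar m \tag{15}
$$

is a supersolution of (3). Let $g\ge0$ be convex and polynomially bounded, with $g\ge m(\cdot,t)$. Solving (15) as an equality and using the convexity of $g$ gives

$$
m(xe^{as},t+s)\le e^{2s}\langle g(x+\xi)\rangle, \tag{16}
$$

where $\xi$ is a centered Gaussian variable of variance $D_1/a$. The comparison is made on a bounded interval, after adding to $g$ a small multiple of an even power that outgrows $m$.

In the variable $X=xe^{-at}$, the function $e^{-2t}m$ obeys a diffusion equation in divergence form. Fix $t_{\max}$ and flatten $m(\cdot,0)$ smoothly outside a large interval. Modify $K_b$ below $w_{\min}/2$, and above the bound given by the maximum principle, so that the equation is uniformly parabolic. Such a Cauchy problem has a smooth bounded solution [17, Ch. V]. It is even, and the maximum principle gives $m_x\ge0$ for $x\ge0$.

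If $x_0$ is the positive zero of $f(\cdot,0)$, then (13) gives $m\ge0$ at $x_+=x_0e^{at_{\max}}$. By (14), the modification of $K_b$ is never felt. By (16), $m\le C(1+x^{N-2})$ on $[0,t_{\max}]$, uniformly in the flattening. Local parabolic estimates [17] let us remove the flattening, which proves existence. Compactness and uniqueness show that the solution and its derivatives depend continuously on $T$. The strong maximum principle and Hopf's lemma give $m_x>0$ for $x,t>0$ and $m_{xx}(0,t)>0$ for $t>0$.

The phase of the system is decided by an exit time. Let $r>0$ be a small number depending only on $n$, fixed below. Choose $0<x_-\le r/12$ with $m_*(x_-)<0$ and with $m(x_-,0)<1$ for all $T\in I$. For large $M$, the function $Mx^N$ exceeds $1$ and $m(x,0)$ on $x\ge x_-$. It is also a supersolution there, as soon as $N^2K_b(1+Mx_-^N)\le(aN-2)x_-^2$.

Next put

$$
\bar m(x,s)=-\tfrac12+2e^{-Y(s)}\cosh x,\qquad Y(s)=\frac{2+D_1}a+e^{as}. \tag{17}
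$$

This satisfies (15), because the left side minus the right side is

$$
1+a\sum_\pm(\pm x-Y)e^{\pm x-Y}\ge1-2a/e>0.
$$

Choose $x_+$ so large that $m_*(x_+)>0$, that $m(x_+,0)>-1/2$ for $T\in I$, and that $M(1+x^N)<\bar m(x,0)$ for $x\ge x_+$.

Let $\tau(T)\le\infty$ be the first time at which $m(x_-,t)=1$ or $m(x_+,t)=-1/2$. Up to that time,

$$
w\ge w_{\min},\qquad m\le M(1+x^N). \tag{18}
$$

Hence all derivatives of $m$ are bounded locally in $x$, uniformly for $1\le t\le\tau$ and $T\in I$.

Suppose first that $m(x_-,\tau)\ge1$. Then $f(x,\tau)\ge x-2x_-\ge x/2$ for $x\ge4x_-$, so (13) gives $m(r,\tau+s)\ge1/2$ for $0\le s\le1$. Define $\underline w$ by $F_0(\underline w)=F_0(5s/4)+2x^2$ on $|x|\le r$, $0<s\le1$. As $r\to0$, the ratio $\underline w/(5s/4)$ tends uniformly to $1$. We fix $r$ so that $\underline w\le3/2$, $\underline w_s\le3/2$ and $ax\underline w_x\le1/2$. Then $\underline w-1$ is a subsolution, and $\underline w\to0$ as $s\to0$. Hence $m(0,\tau+1)\ge1/4$, and (13), (16) and (18) give

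$$
ce^{-2\tau}\le\chi^{-1}\le Ce^{-2\tau}. \tag{19}
$$

We call $T$ *symmetric* if $m(0,t)>0$ for some $t$. This is an open condition on $T$. It holds for large $T$, since then $m(r/12,0)\ge1$.

Suppose instead that $m(x_+,\tau)=-1/2$. Then $m(\cdot,\tau)<\bar m(\cdot,0)$, so $m(x,\tau+s)\le\bar m(x,s)<0$ for $|x|\le e^{as}$. Therefore

$$
\hat\Phi\ge ce^{-a\tau}. \tag{20}
$$

We call $T$ *broken* if $\hat\Phi>0$. The strict inequality $m(\cdot,\tau)<\bar m(\cdot,0)$ survives small changes of $T$, so an exit of this kind makes all nearby temperatures broken.

Broken temperatures do occur. For $0<\vartheta\le1$, the function $\vartheta\bar m$ also satisfies (15). For a quartic $V$ with given $V''(0)$ and $T$, it lies above $m(\cdot,0)$ if $\vartheta$ and then $\lambda$ are chosen small.

The remaining case is $\tau=\infty$, which we call *critical*.

**Proposition.** *Let $m$ be an even solution of (3) with $b=b_0e^{-t}$, $b_0\ge0$. Suppose that $m_x>0$ for $x,t>0$ and that (18) holds for all $t$. Then $m(\cdot,t)\to m_*$, locally uniformly with all derivatives.*

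We use Angenent's theorem [18]. Let $u$ solve a linear, uniformly parabolic equation with smooth coefficients on $[-\ell,\ell]$, with $u\ne0$ at $x=\pm\ell$. Then the number of zeros of $u$ is finite at positive times and is non-increasing. It drops strictly across every time at which $u$ has a multiple zero.

By (18), the time translates of $m$ are precompact. Their limits as $t\to\infty$ solve (3) with $b=0$ for all real $t$, and we call them limit solutions. By (13), $m(0,t)\le0$. Let $\sigma_1$ and $\sigma_2$ be its lower and upper limits, and suppose $\sigma_1<\sigma_2$. We first find $\sigma\in(\sigma_1,\sigma_2)$ and $\ell$ such that $u=m-m_\sigma$ stays away from zero at $x=\pm\ell$ for large $t$.

If $\sigma_1<\sigma_*$, take $\sigma<\sigma_*$. Then $m_\sigma$ diverges at finite $x$, and we take $\ell$ close to that point.

If $\sigma_1\ge\sigma_*$, consider

$$
E=\tfrac12v'^2+P(w),\qquad P(w)=2\int_1^w(u-1)u^{-n}du .
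$$

Along solutions of (4), $E'=axw^nv'^2\ge0$. For $\sigma$ slightly above $\sigma_1$, continuity shows that $E$ exceeds $P(1+\sigma_1)$ before $m_\sigma$ reaches its first maximum. After that maximum, $v'$ cannot vanish until $m_\sigma$ has fallen below $\sigma_1$. Take $\ell$ with $m_\sigma(\ell)<\sigma_1$, and use $m(\ell,t)\ge m(0,t)$.

For a limit solution, $u$ satisfies the hypotheses of Angenent's theorem. It therefore cannot have multiple zeros throughout a time interval. By compactness, for all large $j$ the original solution has a time $t_j\in[2j,2j+1]$ at which $|u|+|u_x|\ge c$ on $[-\ell,\ell]$. Let $Z_j$ be the number of zeros at $t_j$.

We claim that for large $j$, $Z_{j+1}\le Z_j$, with strict inequality if $m(0,t)=\sigma$ for some $t\in[t_j,t_{j+1}]$. If this failed along a subsequence, we could pass to a limit solution. Its zeros at the two end times are simple, so they number $Z_j$ and $Z_{j+1}$ for large $j$ in the subsequence. By evenness, $m(0,t)=\sigma$ produces a double zero in between. Either kind of failure contradicts Angenent's theorem.

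As $Z_j\ge0$, the value $\sigma$ is not attained at large times. This contradicts $\sigma_1<\sigma<\sigma_2$, so $m(0,t)$ has a limit $\sigma_\infty$.

For any limit solution, $m-m_{\sigma_\infty}$ has a double zero at $x=0$ at all times. If it were nonzero at some point $(\ell,t)$, Angenent's theorem would give infinitely many drops near $t$. So every limit solution equals $m_{\sigma_\infty}$, which must then be global and monotone. By (A), it is $m_*$ or $0$.

To exclude the Gaussian limit $0$, note that $g=m_x$ obeys

$$
g_t=(Kg)_{xx}-axg_x+(2-a)g,\qquad K=K_b(w).
$$

If $m\to0$, the even function $K$ tends to $1$ in $C^3[0,R_0]$, so $((K-1)\psi_0)_{xx}=o(1)\,x$. By (6), $\psi_0$ is then a subsolution for large $t$. By Hopf's lemma $g\ge c\psi_0$ at one such time, and hence at all later times. This contradicts $m\to0$ and proves the Proposition.

A critical temperature is thus neither symmetric nor broken, and the three cases do not depend on the choice of $I$ or $x_\pm$.

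To compare temperatures, let $f$ and $\hat f$ be the solutions at $T$ and $\theta T$. Let $\tilde f(x,t)=\theta^{1/2}\hat f(\theta^{-1/2}x,t)$ be the second solution written in the units of the first. With $b=k/T$, the kernels in the equations for $\hat f$ and $\tilde f$ are $K_{b/\theta}$ and $\theta K_{b/\theta}$. For $\theta>1$,

$$
K_{b/\theta}\le K_b<\theta K_{b/\theta}. \tag{21}
$$

Since $\tilde f$ and $f$ have the same initial value, the maximum principle and convexity give

$$
f\le\tilde f\le\hat f\qquad(x\ge0). \tag{22}
$$

For $\theta<1$ the inequalities are reversed. In particular, $U_k''(0)$ is non-decreasing in $T$.

If two temperatures were critical, (22) and the Proposition would give $f_*(x)\le\theta^{1/2}f_*(\theta^{-1/2}x)$ with $\theta>1$. This contradicts the strict convexity of $f_*$. Now the symmetric and broken sets are open, and large $T$ is symmetric. If some temperature is not symmetric, there is therefore exactly one critical temperature $T_c$. All $T>T_c$ are symmetric by connectedness, and all $T<T_c$ are broken by (22). This proves (B).

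For the exponents we must find how $\tau$ diverges at $T_c$. Fix $a<\mu_-<1/\nu<\mu_+$. We build two comparison functions from the solutions $h_\mu$ of (8).

The function $\varphi_{\mu_-}$ has a zero. Beyond it, $\varphi'=axh'+(\mu_--2-a)h$ is negative as long as $h>0$, so $h_{\mu_-}$ changes sign. For small $\kappa>0$, the function $\psi=h_{\mu_-}+\kappa h_2$ is therefore positive on an interval $(0,R_-)$ and vanishes at its ends. On this interval

$$
(\mathcal L_*-\mu_-)\psi=\kappa(2-\mu_-)h_2\ge cx .
$$

Next take $1/\nu<\mu'<\mu<\mu_+$. The Wronskian of the two positive solutions gives $(\varphi_{\mu'}/\varphi_\mu)'\le-c/(\rho\varphi_\mu^2)$ for $x\ge1$. Hence $1/(\rho\varphi_\mu^2)$ is integrable, and $\varphi_\mu$ is not exponentially bounded. So there are arbitrarily large $R$ with $h_\mu'(R)>h_\mu(R)$. Choose one with $R>\max(R_-,x_+)$, $f_*(R)>0$ and $aR\ge w_*(0)^{-n}+4$.

Put $H=h_\mu$ on $[0,R]$ and $H=h_\mu(R)e^{x-R}$ beyond $R$. The corner at $R$ is concave, as required of a supersolution. For every operator (12) whose coefficient $D$ is close enough to $w_*^{-n}$ in $C^2[0,R]$,

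$$
\mathcal L\psi\ge\mu_-\psi\quad\text{on }[0,R_-],\qquad\mathcal LH\le\mu_+H\quad\text{for }x>0,\ x\ne R. \tag{23}
$$

On $[0,R]$ the error terms are small multiples of $x$, because $D$ is even and $\psi$ and $h_\mu$ are odd. Beyond $R$ we use only $D_x\le0$, which gives $\mathcal LH\le(D(0)-aR+3)H\le0$. No further information about the flow at large fields is needed.

Now let $f$ be the solution at $T_c$, let $\hat f$ be the solution at $\theta T_c$, and put $\epsilon=|\theta-1|$. Define $h=|\tilde f-f|$ and $\hat h=|\hat f-f|$ for $x\ge0$. By (21) and (22),

$$
h_t=\tilde{\mathcal L}h+\big|\theta K_{b/\theta}(\tilde w)-K_b(\tilde w)\big|\,\tilde m_x,\qquad\hat h_t\le\hat{\mathcal L}\hat h, \tag{24}
$$

where both operators have the form (12).

Fix a small $\eta>0$. Choose $t_0$ large, with $\|m-m_*\|_{C^2[0,2R]}\le\eta/2$ for $t\ge t_0$. Let $t_1$ be the first time after $t_0$ at which $\|\hat m-m_*\|_{C^2[0,2R]}=\eta$. For small $\epsilon$ we have $t_0<t_1<\tau<\infty$, and (23) holds for both operators on $[t_0,t_1]$. By continuity in $T$, $t_1\to\infty$ as $\epsilon\to0$.

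On $[0,R_-]\times[t_0-1,t_0]$, the source term in (24) is at least $c\epsilon x$. This follows from $\partial_b(K_b/b)<0$ and $m_x\ge cx$. A small multiple of $\epsilon(t-t_0+1)\psi$ is thus a subsolution there, so $h(\cdot,t_0)\ge c\epsilon\psi$. In the other direction, $\hat h(x,0)\le C\epsilon\sinh x$, so $\hat h(\cdot,t_0)\le C\epsilon H$. By (23),

$$
h\ge c\epsilon\,e^{\mu_-t}\psi\quad\text{on }[0,R_-],\qquad\hat h\le C\epsilon\,e^{\mu_+t}H,\qquad t_0\le t\le t_1 .
$$

At $t_1$, $h$ is bounded on $[0,R_-]$. Also $\|\hat h_x\|_{C^2[0,2R]}\ge\eta/2$, and the higher derivatives are bounded, so interpolation gives $\sup_{[0,2R]}\hat h\ge c$. Therefore

$$
\frac{\ln(1/\epsilon)}{\mu_+}-C\le t_1\le\frac{\ln(1/\epsilon)}{\mu_-}+C. \tag{25}
$$

We claim that $\tau-t_1$ stays bounded as $\epsilon\to0$. Otherwise a subsequence of $\hat f(\cdot,t_1+\cdot)$ converges to a solution $f^\infty$ with $b=0$ that obeys (18) for all times. At time zero $m^\infty$ is at distance $\eta$ from $m_*$, so it is non-constant and differs from $m_*$. By the Proposition, $f^\infty$ converges to $f_*$. By (22), however, $f^\infty-f_*$ has a fixed sign for $x\geq0$. The strong maximum principle, Hopf's lemma and (23) then give $|f^\infty-f_*|\ge ce^{\mu_-t}\psi$ at late times, a contradiction.

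Since $\mu_\pm$ may be taken arbitrarily close to $1/\nu$, we conclude that

$$
\tau=(\nu+o(1))\ln(1/\epsilon). \tag{26}
$$

Above $T_c$, Eqs. (19) and (26) give $\gamma=2\nu$. Below $T_c$, $\hat f(R,t_1)>0$ and (13) imply $\hat\Phi\le Ce^{-at_1}$. Together with (20), this gives $\beta=a\nu$. Above $T_c$, the running mass $U_k''(0)$ is negative for $t\le t_1$ and positive for $t\ge\tau+1$. Since it is monotone in $T$, the stated law for $T_c(k)$ follows.

It remains to find the critical isotherm. Let $T=T_c$, fix $x>0$, and let $\Phi=(\mathcal NT_c)^{1/2}k^ax\to0$. Given $\eta,\kappa>0$, the Proposition and (18) show that for large $t$

$$
m(x',t)\le g(x')\equiv(A+\eta)|x'|^{2/a}+C_\eta+\kappa x'^{\,N+2}\quad\text{for all }x'.
$$

The function $g$ is convex. With $\delta=1+2/a$, Eqs. (13) and (16) give

$$
\frac{f(x,t)}{x^\delta}\le(\mathcal NT_c)^{1/a}\,\frac{U_0'(\Phi)}{\Phi^\delta}\le\frac1{x^\delta}\int_0^x\langle g(x'+\xi)\rangle\,dx' .
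$$

Now let $t\to\infty$, $\kappa\to0$, $x\to\infty$ and $\eta\to0$, in that order. Both sides tend to $A/\delta$, which completes the proof of (C).

Part (B) also determines the critical vertex functions:

$$
g_k^{(2j)}\equiv U_k^{(2j)}(0)=(\mathcal NT_c)^{1-j}\,k^{\,d-j(d-2)}\big[m_*^{(2j-2)}(0)+o(1)\big]. \tag{27}
$$

Table I compares these powers with the measurements of [6].

**Table I.** Powers of $k$ at $T_c$ for $d=3$, without wavefunction renormalization.

| | $g^{(2)}$ | $g^{(4)}$ | $g^{(6)}$ | $g^{(8)}$ | $g^{(10)}$ | $\hat\Phi_k$ |
|---|---|---|---|---|---|---|
| Measured in [6] | 1.998(5) | 0.997(4) | 0.002(4) | −1.001(5) | −2.002(5) | 0.51(1) |
| Eq. (27) and part (B) | 2 | 1 | 0 | −1 | −2 | 1/2 |

The thermodynamic exponents are listed in Table II. The relations $\gamma=2\nu$, $\beta=a\nu$ and $\delta=(d+2)/(d-2)$ are those long expected from scaling with no anomalous dimension. Part (C) establishes them for the solutions of the nonlinear flow. In particular, the value $\delta=4.65(10)$ reported in [6] cannot be the asymptotic exponent of the equation solved there, although it is closer to the physical value.

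**Table II.** Critical exponents for $d=3$. The numerical values of $\nu$ are quoted from the literature, and (C) converts them into $\gamma$ and $\beta$.

| | $\nu$ | $\gamma$ | $\beta$ | $\delta$ |
|---|---|---|---|---|
| Untruncated fit of [6], $n=1$ | | 1.234(10) | 0.315(7) | 4.65(10) |
| Theorem, any $n\ge1$ | $\nu$ | $2\nu$ | $\nu/2$ | 5 |
| $n=1$, $\nu$ from [19] | 0.69 | 1.38 | 0.345 | 5 |
| $n=2$, $\nu$ from [4] | 0.649562 | 1.299124 | 0.324781 | 5 |
| Ising model [20] | 0.62997 | 1.23708 | 0.32642 | 4.7898 |

We finally prove (D). Complex singularities of the fixed point were located numerically in [3,21]. Since $m_*$ is analytic on the real line, it suffices to show that $w_*$ is not entire. Suppose that it is. Then $v'$ extends to an entire function by (4). The relation $|w'|=|w|^n|v'|$ with $n\ge1$ excludes zeros of $w$. So $w=e^G$ with $G$ entire and non-constant, and (4) reads

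$$
w\,(axG'-2)=e^{(1-n)G}\big[G''+(1-n)G'^2\big]-2 .
$$

Where $|w|\ge1$, the exponential on the right has modulus at most one. Hence

$$
\ln^+|w|\le\ln^+\big|G''+(1-n)G'^2\big|+\ln^+\big|axG'-2\big|^{-1}+\ln3 .
$$

Average this over the circle $|x|=r$, and let $\mathsf T$ be the Nevanlinna characteristic. The first main theorem gives

$$
\mathsf T(r,w)=O\big(\mathsf T(r,G')+\mathsf T(r,G'')+\ln r\big).
$$

Now $w$ is transcendental and $G'=w'/w$. By the lemma on the logarithmic derivative [22], the right side is $o(\mathsf T(r,w))$ outside a set of $r$ of finite measure. This contradiction proves (D).

Consequently, infinitely many of the coefficients in (27) are nonzero, and infinitely many vertex functions diverge as $k\to0$. The series built from their limiting values converges only in a window of fields that shrinks like $k^{(d-2)/2}$.

The proof applies unchanged to the classical flow, in which only the $j=0$ term of (1) is kept and $b\equiv0$. At $T=0$ the frequency sum becomes an integral. Equation (1) is then the classical flow with $(d,n)$ replaced by $(d+1,n-\frac12)$, and the prefactor $\mathcal N$ takes over the role of the temperature. For $n\ge3/2$ and $1<d<3$, the Theorem thus shows that the zero temperature transition is governed by the $(d+1)$-dimensional fixed point. For the optimized flow in $2<d<3$, both ends of the dimensional crossover are therefore established.

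In summary, every transition at $T_c>0$ described by Eq. (1) is governed by a single $d$-dimensional fixed point, for any bare potential in our class and at any coupling strength. Its exponents exist and are universal, and its Taylor series has a finite radius of convergence. These are theorems about the local potential equation, whose exponents differ from those of the Ising model, as Table II shows. We have not treated wavefunction renormalization, the effective exponents at intermediate $\bar\beta$, or the sharp cutoff flow at $T=0$. These cases, and the $O(N)$ models, are the natural next steps.
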